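\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Oc}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{On the Witt rings of curves over a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Function fields in one variable over local fields of odd residue characteristic are classified up to isomorphism of their Witt rings. A complete invariant consists of the level of the ground field and a finite graph, obtained from a regular model, whose vertices carry the genus characters of the components of the special fiber. For a curve with good reduction, only the level and the number of rational points of order two on the Jacobian matter. In particular, $\Q_3(t)$, $\Q_7(t)$ and $\F_3((z))(t)$ have isomorphic Witt rings.
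\end{abstract}
\maketitle

\section{Introduction}

Two fields of characteristic not 2 are \emph{Witt equivalent}, written $F\sim F'$, when their Witt rings are isomorphic. Such fields have the same theory of quadratic forms, and it is a basic problem to sort a given family of fields into Witt classes. Call a non-archimedean local field \emph{nondyadic} if its residue characteristic is odd. These fields fall into two classes, distinguished by the \emph{level}, which is 1 if $-1$ is a square and 2 otherwise. The same is true of finite fields of odd order. Global fields were treated in \cite{PSCL}.

\begin{theorem*}[Perlis--Szymiczek--Conner--Litherland]
Two global fields of characteristic not 2 are Witt equivalent if and only if their places can be paired so that corresponding completions are Witt equivalent.
\end{theorem*}

Function fields of curves over real closed fields have also been classified \cite{Kop}, \cite{GH}. G\l adki and Marshall \cite{GM2} took up the problem of finding criteria for curves over local fields. They obtained necessary conditions, showing that an equivalence pairs off certain valuations and that, in the nondyadic case, it forces the ground fields to be equivalent. As far as I know, no sufficient condition has been given, and it was not known whether $\Q_3(t)\sim\Q_7(t)$. The purpose of this paper is to solve the problem for all curves over nondyadic local fields.

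Throughout, $k$ and $k'$ are nondyadic local fields, possibly of different characteristics. A \emph{function field over $k$} is a finitely generated extension of transcendence degree one in which $k$ is algebraically closed. The answer is easiest to state when the reduction is good.

\begin{theorem}\label{t1}
Let $K$ and $K'$ be the function fields of curves with good reduction over $k$ and $k'$, with Jacobians $J$ and $J'$. Then $K\sim K'$ if and only if $k$ and $k'$ have the same level and $J(k)[2]$ and $J'(k')[2]$ have the same order.
\end{theorem}

\subsubsection*{Example}
The fields $k(t)$ form exactly two Witt classes. Next let $D\in k[t]$ be monic of degree $2g+1$ with integral coefficients, and suppose that its reduction is a product of $\omega$ distinct irreducible factors. The Jacobian of $y^2=D(t)$ has $2^{\omega-1}$ rational points of order at most two. Thus the Witt class of this curve depends only on $\omega$ and the level. For $\omega=1$ we obtain function fields of every genus that are Witt equivalent to $k(t)$.

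\bigskip
The general case requires some genus theory. Let $X$ be a smooth connected projective curve over a finite field of odd order, with function field $\kappa$. For a closed point $x$ let $W_x$ be the group of square classes of the completion of $\kappa$ at $x$. It has order four and contains the class $u_x$ of the nonsquare units. For a finite set $S$ of closed points let $V_S$ be the finite group of square classes of $\kappa$ that have even order outside $S$. We call the maps $V_S\to W_x$, for $x\in S$, the \emph{genus characters} of $(X,S)$.

A \emph{similarity} from $(X,S)$ to $(X',S')$ consists of a bijection $x\mapsto x'$ from $S$ to $S'$ and isomorphisms
\[
V_S\to V_{S'},\qquad W_x\to W_{x'}\quad(x\in S)
\]
that commute with the genus characters and send $-1$ to $-1$ and $u_x$ to $u_{x'}$.

A \emph{diagram} is a finite connected graph, with loops and multiple edges allowed, labeled as follows. Each vertex $i$ carries a curve $X_i$ as above. The half-edges at $i$ carry distinct closed points of $X_i$, forming a set $S_i$. The two points on an edge must have residue fields of the same level. An \emph{isomorphism} of diagrams is an isomorphism of graphs together with a similarity at each vertex that induces the given bijection of half-edges.

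Say that $(X,S)$ is \emph{contractible} if $S$ has one or two points, the class number of $X$ is odd, and each point of $S$ has odd degree over the field of constants of $X$. A \emph{contraction} removes a contractible vertex that carries no loop. If the vertex is a leaf, its edge is removed with it. Otherwise its two edges are joined into one.

A function field $K$ over $k$ has regular projective models whose special fibers have strict normal crossings. The dual graph of such a fiber, labeled by its components and their intersection points, is a diagram. Contract it as long as possible and call the result $\D(K)$.

\begin{theorem}\label{t2}
Up to isomorphism, $\D(K)$ is independent of the choices made. Function fields $K$ over $k$ and $K'$ over $k'$ are Witt equivalent if and only if $k$ and $k'$ have the same level and $\D(K)\cong\D(K')$.
\end{theorem}

Thus the multiplicities and self-intersection numbers of the components play no part, not even modulo 2. Quadratic residue symbols between the intersection points do.

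\subsubsection*{Examples}
i) For an elliptic curve with split multiplicative reduction, $\D(K)$ is a contractible vertex with a loop. All such curves over fields of one level therefore have Witt equivalent function fields, and these are not equivalent to $k(t)$.

\smallskip
ii) Over $\Q_{13}$ consider $y^2=f(t)^2+13$, where $f(t)=t(t-1)(t-2)(t-a)$ and $a=3$ or $4$. The special fiber consists of two lines that meet at $t=0,1,2,a$. A similarity preserves the quadratic characters of the cross-ratios of these points, since these characters compare the values at two of the points of a class that has odd order at the other two. Modulo 13 all the cross-ratios are squares when $a=3$, but not when $a=4$. Hence the two function fields are inequivalent.

\smallskip
iii) Let $u$ be a nonsquare unit and $\pi$ a uniformizer of $k$. Blow up the singular point of the special fiber of the conic $x^2-uy^2=\pi z^2$. The strict transform of the fiber is a contractible leaf, and what remains is a line over the residue field of $k$. So the function field of this conic is Witt equivalent to $k(t)$.\footnote{Conics are the subject of \cite{GM3}. As I remember that paper, it leaves level 1 open and asserts that in level 2 the two fields are inequivalent. Theorem \ref{t2} is incompatible with such an assertion. Observe that the conic has a point over $k(\sqrt\pi)$, so its function field, like $k(t)$, has valuations of rank two with the same residue field as $k$.}

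\bigskip
Our last result says that the list of classes depends only on the Witt class of the ground field.

\begin{theorem}\label{t3}
The function fields over $k$ form a countably infinite set of Witt classes. If $k\sim k'$, then every function field over $k$ is Witt equivalent to one over $k'$.
\end{theorem}

\section{Outline and discussion of the proofs}

Write $G(F)=F^*/F^{*2}$. By Harrison's criterion (see \cite{PSCL}), $K\sim K'$ if and only if there is an isomorphism $\alpha:G(K)\to G(K')$ with $\alpha(-1)=-1$ such that the quaternion algebra $(f,g)$ splits exactly when $(\alpha f,\alpha g)$ does. We call such an $\alpha$ a \emph{Harrison map}.

In \S\ref{s3} a similarity is extended, one point at a time, to all points of two curves over finite fields. The tools are the theorem on the existence of genera and Chebotarev's theorem. This way of building equivalences comes from \cite{PSCL}; for global function fields see also \cite{Cz}.

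In \S\ref{s4} the patching theorem of Harbater, Hartmann and Krashen \cite{HHK} is used to describe square classes of $K$ by their images along the components of a model. To construct a Harrison map we blow up two models indefinitely and pair off the exceptional curves. There are two difficulties. First, $G(K)$ is uncountable, and the pairing must induce a bijection between the closed points of the generic fibers. These correspond to sequences of infinitely near points that are eventually rational. But lines over different finite fields have different numbers of rational points. Lemma \ref{lines} deals with this. Second, the normal bundles of corresponding components need not agree modulo 2. The discrepancy is confined to finitely many points, and the two chains in (\ref{chains}) move it out along a horizontal curve. As a result, the Harrison map need not preserve the parity of orders at closed points of the generic fiber.

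For the converse we begin with the result of G\l adki and Marshall that a Harrison map pairs off the divisorial valuations. This rests on the theory of rigid elements \cite{AEJ}. We show that the map also preserves the genus characters and the edges of the dual graphs.

The arguments use throughout that principal units are squares. The dyadic case is not treated here.

\section{Curves over a finite field}\label{s3}

\subsection*{Preliminaries}
Let $(X,S)$ be as in the introduction, and let $\eps\in V_S$ be the class of the nonsquare constants. Write the Hilbert symbol on $W_x$ with values in $\Z/2$. Then $(u_x,a)_x$ is the parity of the order of $a$, and $(a,a)_x=(-1,a)_x$. These rules determine the symbol, so a similarity preserves it. For $y\notin S$ let
\[
\chi_y:V_S\to\Z/2
\]
be the character whose kernel consists of the classes that are squares at $y$. The value $\chi_y(\eps)$ is the parity of the degree of $y$. In this section degrees are taken over the field of constants.

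We need the following standard form of the existence of genera.

\begin{lemma}\label{genera}
Let $y\notin S$ and let $w_x\in W_x$ be given for $x\in S$. There is a class in $V_{S\cup\{y\}}$ with odd order at $y$ and with image $w_x$ at each $x\in S$ if and only if
\begin{equation}\label{rec}
\sum_{x\in S}(w_x,a)_x=\chi_y(a)\quad\text{for all }a\in V_S.
\end{equation}
\end{lemma}
\begin{proof}
Necessity is Hilbert reciprocity. Let $I$ be the idele group of $\kappa$. By Kummer theory and class field theory, the sum of the Hilbert symbols identifies $V_S$ with the dual of
\[
I\big/\kappa^*I^2\textstyle\prod_{z\notin S}\Oc_z^*.
\]
Consider the idele whose components are the $w_x$ on $S$, a uniformizer at $y$ and 1 elsewhere. By (\ref{rec}) it is trivial in this quotient, which gives the required element of $\kappa^*$.
\end{proof}

\subsection*{Extending a similarity}

\begin{lemma}\label{ext}
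Let a similarity from $(X,S)$ to $(X',S')$ be given, and let $y\notin S$.

i) If $y'\notin S'$ and $\chi_{y'}$ corresponds to $\chi_y$, then the similarity extends so that $y\mapsto y'$.

ii) Such points $y'$ exist in every sufficiently large degree of one parity. If $\eps\mapsto\eps'$, this is the parity of the degree of $y$.
\end{lemma}
\begin{proof}
i) Suppose that some $g\in V_{S\cup\{y\}}$ has odd order at $y$. By Lemma \ref{genera} there is $g'\in V_{S'\cup\{y'\}}$, of odd order at $y'$, whose images on $S'$ correspond to those of $g$ on $S$. Extend the map on $V_S$ by $g\mapsto g'$. Define $W_y\to W_{y'}$ by $u_y\mapsto u_{y'}$ and $g\mapsto g'$. These maps commute with the genus characters, since $\chi_y$ and $\chi_{y'}$ correspond.

If there is no such $g$, then by symmetry there is no such $g'$. In that case neither global group grows, and any isomorphism $W_y\to W_{y'}$ with $u_y\mapsto u_{y'}$ will do.

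ii) Apply Chebotarev's theorem \cite[Ch.~9]{Ros} to the extension obtained by adjoining the square roots of $V_{S'}$. Its constant subextension is generated by $\sqrt{\eps'}$.
\end{proof}

The closed points of a curve over a finite field are countable. Applying Lemma \ref{ext} alternately in the two directions, we can extend any similarity to a \emph{full similarity}. By this is meant a bijection between all the closed points, with compatible isomorphisms $G(\kappa)\to G(\kappa')$ and $W_x\to W_{x'}$ that preserve $-1$ and each $u_x$. For lines we need some control over the rational points.

\begin{lemma}\label{lines}
There is a function $\Lambda(q)>q$ with the following property. Let $E$ and $E'$ be projective lines over $\F_q$ and $\F_{q'}$. Every similarity from $(E,\{0,\infty\})$ to $(E',\{0,\infty\})$ extends to a full similarity such that

i) each rational point of $E$ goes to a rational point, or to a point whose residue field has at least $\Lambda(q)$ elements;

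ii) if $q'\geq\Lambda(q)$, each rational point of $E$ goes to a rational point;

iii) the same statements hold with $E$ and $E'$ interchanged.
\end{lemma}
\begin{proof}
By Weil's bound for character sums, we can choose $\Lambda(q)>q$ so that the following holds in every field of odd order at least $\Lambda(q)$. Given at most $q$ distinct elements $a_j$, there is a further element $b$ for which the $b-a_j$ have any prescribed quadratic characters.

The given similarity sends $\eps$ to $\eps'$, since $\eps$ is the only class in $V_{\{0,\infty\}}$ with image $u_0$. Suppose that $q'\geq\Lambda(q)$. If $S'$ consists of $\infty$ and rational points $a_j$, then $V_{S'}$ is generated by $\eps'$ and the functions $t-a_j$. So Lemma \ref{ext} i) lets us send the rational points of $E$, one after another, to rational points of $E'$. If $q\geq\Lambda(q')$, do the reverse. The two cases exclude each other.

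Now, whether or not either case occurred, treat the rational points of both lines that are still unpaired. By Lemma \ref{ext} ii) each can be given a partner of arbitrarily large degree. Then complete the similarity in any way.
\end{proof}

\subsection*{Diagrams}

\begin{lemma}\label{con}
Let $S$ have one or two points. Then $(X,S)$ is contractible if and only if each of its genus characters is injective. Two contractible pairs with the same number of points, over constant fields of the same level, are similar under any bijection of these points.
\end{lemma}
\begin{proof}
The group $V_\emptyset$ has order $2\,|\Pic^0(X)[2]|$, and it maps into $\langle u_x\rangle$. If this map is injective, then the class number is odd and $\eps\mapsto u_x$, so $x$ has odd degree.

Conversely, let $(X,S)$ be contractible. Then $V_\emptyset=\langle\eps\rangle$, and the degree identifies $\Pic(X)/2$ with $\Z/2$. Hence $V_S=\langle\eps\rangle$ if $S$ has one point. If $S$ has two points, then $V_S=\langle\eps,g\rangle$, where $g$ has odd order at both. The remaining assertions follow.
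\end{proof}

Removing a point $x$ from $S$ replaces $V_S$ by the inverse image of $\langle u_x\rangle$. With Lemma \ref{con}, this shows that contractions are compatible with isomorphisms of diagrams. The inverse of a contraction will be called an \emph{expansion}. A \emph{reduction} of a diagram is the result of contracting as long as possible.

\begin{lemma}\label{red}
i) All reductions of a diagram are isomorphic.

ii) Two diagrams with isomorphic reductions become isomorphic after suitable expansions.
\end{lemma}
\begin{proof}
i) Consider contractions at two different vertices. If the vertices are not adjacent, the contractions commute. If they are adjacent, their constant fields have the same level. The two contractions then give the same graph, and the labels of the surviving vertex are similar, by Lemma \ref{con} and its proof. So the two results are isomorphic. Now use induction on the number of vertices.

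ii) Suppose first that $\D_1$ and $\D_2$ arise from isomorphic diagrams by one expansion each. We repeat the second expansion on $\D_1$. If it subdivides an edge, we subdivide the corresponding edge, or one of its halves. If it attaches a leaf at $y$, we attach that leaf at an unused point $y'$ supplied by Lemma \ref{ext}. Up to isomorphism, the result is one expansion of $\D_1$ and also one expansion of $\D_2$. The general case follows by filling in a rectangular grid with such squares.
\end{proof}

\section{Curves over a local field}\label{s4}

\subsection*{Preliminaries}
Let $K$ be a function field over $k$, let $C$ be its regular projective curve, and put $G=G(K)$. A \emph{model} is a regular flat projective scheme $\X$ over the integers of $k$, with generic fiber $C$, whose reduced special fiber $X$ has strict normal crossings. A closed point of $X$ is a \emph{node} if it lies on two components, and is \emph{simple} otherwise. Write $\D(\X)$ for the diagram of $\X$.

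A \emph{divisorial valuation} $v$ is a discrete valuation of $K$, with value group $\Z$, that lies over the valuation of $k$ and whose residue field $\kappa_v$ is the function field of a smooth projective curve $X_v$. Each component $X_i$ of $X$ defines one, denoted $v_i$.

The closure in $\X$ of a closed point of $C$ meets $X$ in a single point. A finite set $H$ of closed points of $C$ is \emph{transversal} if their closures are regular and disjoint and meet $X$ transversally at simple points. These points and the nodes are the \emph{crossings} of $(\X,H)$.

We use the following standard facts \cite[Ch.~8, 9]{Liu}. Models exist, and any two have a common iterated blow-up at closed points. Any divisorial valuation becomes a component, and any finite set $H$ becomes transversal, after their successive centers have been blown up often enough. Transversality persists under further blow-ups.

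The exceptional curve above a closed point $x$ is a line over the residue field $\kappa(x)$, and it meets the other components in rational points. So a blow-up expands $\D(\X)$. Conversely, by Lemmas \ref{ext} and \ref{con},
\begin{equation}\label{real}
\text{every expansion of $\D(\X)$ is isomorphic to the diagram of a blow-up of $\X$.}
\end{equation}

Let $K_v$ be the completion at a divisorial valuation and put $G_v=G(K_v)$. The kernel of the parity map $v:G_v\to\Z/2$ is $G(\kappa_v)$. A \emph{flag} is a pair $\varphi=(v,x)$, where $x$ is a closed point of $X_v$. It defines a valuation ring $\Oc_\varphi$ of rank two, with maximal ideal $\m_\varphi$. The group
\[
G_\varphi=K^*/(1+\m_\varphi)K^{*2}
\]
is a quotient of $G_v$ of order eight, and the kernel of $v$ on it is $W_x$. We write $u_\varphi$ for $u_x$. For a component of a model we abbreviate $G_{v_i}$ and $G_{(v_i,x)}$ to $G_i$ and $G_{i,x}$.

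At a closed point $x$ of $\X$, choose a unit $u$ of the local ring whose residue is not a square. Choose regular parameters $s,t$ such that $s$ defines a component of $X$ and, if $x$ is a crossing, $t$ defines the other branch. Let $F_x$ be the fraction field of the completed local ring, and let $F_{i,x}$ be its completion along a component $X_i$ through $x$. Then $G(F_{i,x})=G_{i,x}$, and the group of square classes
\[
M_x=\langle u,s,t\rangle
\]
maps isomorphically onto $G_{i,x}$. We regard $M_x$ as a subgroup of $G$ or of $G(F_x)$, as convenient. At a node it identifies the two flag groups, in a way that does not depend on the choices. At a simple point the subgroup $M_x^0=\langle u,s\rangle$ of $G_{i,x}$ does not depend on the choices.

Blow up $x$, and go on blowing up points above $x$ where two branches of the total transform of $st=0$ meet. Let $E(a,b)$ denote the curve along which $s$ and $t$ have orders $a$ and $b$. Thus $E(1,0)$ and $E(0,1)$ are the original branches, and the intersection of $E(a,b)$ and $E(c,d)$ blows up to $E(a+c,b+d)$. Each exceptional curve $E=E(a,b)$ is a line over $\kappa(x)$ that meets the rest of the total transform in two rational points $0,\infty$. The local parameters at these points are obtained from $s,t$ by a unimodular monomial substitution. Consequently
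\begin{equation}\label{mono}
M_x\xrightarrow{\ \sim\ }G_{E,0},\qquad M_x\xrightarrow{\ \sim\ }G_{E,\infty},\qquad M_x\cap G(\kappa_E)=V_{\{0,\infty\}}\ \text{ in }G_E.
\end{equation}

\subsection*{Square classes and quaternion algebras}
Let $H$ be transversal on $\X$. Let $G_H\subset G$ consist of the classes with even order at every closed point of $C$ outside $H$. The local rings of $\X$ are factorial. Hence the image in $G(F_x)$ of an element of $G_H$ lies in $M_x$ if $x$ is a crossing, and in $M_x^0$ if it is not.

Accordingly, let $A(\X,H)$ be the group of families $(f_i)\in\prod_iG_i$ such that $f_i$ and $f_j$ have the same image in $M_x$ at each node $x\in X_i\cap X_j$, and $f_i$ has image in $M_x^0$ at each $x\in X_i$ that is not a crossing.

\begin{prop}\label{patch}
The map $G_H\to A(\X,H)$ is onto. Its kernel $N$ is isomorphic to $H^1(\Gamma,\Z/2)$, where $\Gamma$ is the dual graph of $X$. The subgroup $N\subset G$ depends on neither $H$ nor $\X$.
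\end{prop}
\begin{proof}
Given $(f_i)$, choose $g\in K^*$ with image $f_i$ in each $G_i$. Let $\mathcal P$ be a finite set of closed points that meets every component and contains the crossings, as well as all points where the horizontal part of the divisor of $g$ meets $X$. To each connected component $U\subset X_i$ of $X\setminus\mathcal P$ is attached a field $F_U$. It is the fraction field of the completion, along the special fiber, of the ring of functions regular on $U$. It is contained in $K_{v_i}$, and in $F_x$ for every $x\in U$.

The Mayer--Vietoris sequence \cite[Thm.~3.5]{HHK}, applied to $\mu_2$, says that square classes in the fields $F_U$ and $F_x$ $(x\in\mathcal P)$ that agree in the fields $F_{i,x}$ come from a square class of $K$. Take $g$ in each $F_U$. In $F_x$ take the element $m_x\in M_x$ determined by the $f_i$. We obtain $f\in G$ with image $(f_i)$. At a closed point of $C$ that specializes to $x$, the order of $f$ has the same parity as that of $m_x$ if $x\in\mathcal P$, and as that of $g$ otherwise. Thus $f\in G_H$.

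An element of the kernel is trivial in every $M_x$, so it has even order along every prime divisor of $\X$. It therefore defines an \'etale double cover of $\X$. By proper base change these covers correspond to the \'etale double covers of $X$. The ones that split over each component form $H^1(\Gamma,\Z/2)$. This description does not involve $H$. Finally, a blow-up cannot enlarge the kernel and does not change its order.
\end{proof}

Over the two-dimensional local field $F_{i,x}$, the Brauer classes $(u,s)$, $(u,t)$ and $(s,t)$ are independent, as their residues show. Every other quaternion class is expressed through these by symmetry, bilinearity and the rules
\begin{equation}\label{rules}
(u,u)=0,\qquad(a,a)=(-1,a).
\end{equation}
Hence an isomorphism between two flag groups that preserves $u$ and $-1$ also preserves the splitting of quaternion algebras.

\begin{prop}\label{quat}
Let $f,g\in G_H$. Then $(f,g)$ splits over $K$ if and only if it splits over $F_{i,x}$ for every component $X_i$ and every closed point $x\in X_i$.
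\end{prop}
\begin{proof}
Suppose that it splits over all these fields. The residue of $(f,g)$ along $X_i$ is then a square at every point of $X_i$, so it is trivial. The rules (\ref{rules}) hold over $F_x$ too, and $f,g$ lie in $M_x$. Hence $(f,g)$ splits over $F_x$. This makes the residues at the points of $H$ trivial, because the closure of such a point is the spectrum of a complete ring. The other horizontal residues vanish since $f$ and $g$ have even order. By purity $(f,g)$ lies in $\Br(\X)$. This group is zero for a regular proper flat curve over the integers of a local field \cite[\S3]{Gro}.
\end{proof}

\subsection*{Matchings}
Let $\X$ and $\X'$ be models of $K$ and $K'$. Primes will mark corresponding objects.

\begin{definition}
A \emph{matching} of $\X$ and $\X'$ consists of bijections between the components and between the closed points of $X$ and $X'$, preserving incidence, and of compatible isomorphisms
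\[
\theta:G_i\to G_{i'},\qquad\theta:G_{i,x}\to G_{i',x'}
\]
that preserve $-1$, the parity of $v_i$ and the classes $u_x$. At a node the two isomorphisms $M_x\to M_{x'}$ must agree. All but finitely many simple points must satisfy $\theta(M_x^0)=M_{x'}^0$. The exceptions are called \emph{twisted}.
\end{definition}

After multiplying $s'$ and $t'$ by $u'$ if necessary, we have at each pair of matched points
\begin{equation}\label{norm}
\theta(u)=u',\qquad\theta(t)=t',\qquad
\theta(s)=\begin{cases}s't'&\text{if $x$ is twisted,}\\ s'&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{start}
If $\D(\X)\cong\D(\X')$, then $\X$ and $\X'$ have a matching.
\end{lemma}
\begin{proof}
Extend the similarity at each vertex to a full similarity $\theta$. At a node $x\in X_i\cap X_j$, where $s$ defines $X_i$, it is given on $\langle u,t\rangle\subset G_{i,x}$ and on $\langle u,s\rangle\subset G_{j,x}$. Together these give an isomorphism $M_x\to M_{x'}$.

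Choose a uniformizer $\pi_i\in K$ for $v_i$. By weak approximation in $\kappa_{v_{i'}}$, there is a uniformizer $\pi_{i'}\in K'$ whose class at each node of $X_{i'}$ corresponds to that of $\pi_i$ under the isomorphism just defined. Extend $\theta$ to $G_i$ and to every $G_{i,x}$ by $\pi_i\mapsto\pi_{i'}$. The condition at the nodes holds by construction. At all but finitely many points both uniformizers are local equations of their components, and such points are not twisted.
\end{proof}

\begin{lemma}\label{refine}
Let $x$ and $x'$ correspond under a matching. After blowing up $x$ and $x'$, and perhaps some points above them, the matching extends to the new models with the following properties.

i) The new curves are lines over $\kappa(x)$ and $\kappa(x')$, and they are paired as in Lemma \ref{lines}.

ii) If $x$ is not twisted, no point above it is twisted. If $x$ is twisted, exactly one point above it is twisted. That point and its partner lie on the strict transforms of $t=0$ and $t'=0$.
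\end{lemma}
\begin{proof}
Choose parameters as in (\ref{norm}). If $x$ is not twisted, blow up once on each side and pair $E(1,1)$ with $E'(1,1)$. If $x$ is twisted, blow up four times on each side to produce the chains
\begin{equation}\label{chains}
\begin{array}{cccccc}
E(1,0),&E(2,1),&E(1,1),&E(2,3),&E(1,2),&E(0,1),\\
E'(1,0),&E'(3,1),&E'(2,1),&E'(1,1),&E'(1,2),&E'(0,1),
\end{array}
\end{equation}
and pair the four new curves in order. If a new curve $E(a,b)$ is paired with $E'(a',b')$ in (\ref{chains}), then
\[
a\equiv a'+b',\qquad b\equiv b'\pmod2.
\]
So in both cases $\theta:M_x\to M_{x'}$ preserves the parity of the order along each pair $E,E'$ of new curves.

By (\ref{mono}), $\theta$ restricts to a similarity from $(E,\{0,\infty\})$ to $(E',\{0,\infty\})$, where the points are paired in their order along the chains. Extend it by Lemma \ref{lines}. The group $G_E$ is generated by $M_x$ and $G(\kappa_E)$, and our two maps agree on the intersection. This defines $G_E\to G_{E'}$. On the flag groups at $0$ and $\infty$ it induces $\theta:M_x\to M_{x'}$. Hence the condition on nodes holds along the whole chain.

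Let $y$ be any other point of $E$, and let $m\in M_x$ have odd order along $E$. Then $G_{E,y}=W_y\times\langle m\rangle$ and $M_y^0=\langle u_y,m\rangle$. The same holds for $y'$ and $\theta(m)$. So we get an isomorphism of flag groups, and $y$ is not twisted.

When $x$ is simple, there remains the point where the last new curve meets $E(0,1)$. There $s$ is a local equation of that curve, and the same is true of $s'$ on the other side. By (\ref{norm}) this point is twisted exactly when $x$ is.
\end{proof}

In the twisted case, (\ref{norm}) holds again at the new twisted point for the parameters $s,t/s^2$ and $s',t'/s'^2$. We always use these when applying Lemma \ref{refine} there.

Start from a matching of $\X_0$ and $\X_0'$. Each model has countably many closed points. So repeated use of Lemma \ref{refine} gives matched models $\X_m,\X_m'$ for $m\geq0$ such that every closed point of every $\X_m$ and $\X'_m$ is blown up at some later stage. A \emph{thread} is a sequence of closed points $x_m\in\X_m$ with $x_{m+1}\mapsto x_m$. The matchings give a bijection between the threads on the two sides. Each closed point $P$ of $C$ has a thread, formed by its specializations.

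\begin{lemma}\label{thread}
This bijection carries the threads of closed points of $C$ onto those of closed points of $C'$. It thus defines a bijection $P\mapsto P'$.
\end{lemma}
\begin{proof}
Every finite set $H$ is transversal on $\X_m$ for large $m$. Hence distinct closed points have distinct threads, and the thread of a closed point has the following property:
\begin{equation}\label{alg}
\text{for large $m$, the point $x_m$ is simple and $\kappa(x_m)$ does not depend on $m$.}
\end{equation}

Conversely, let a thread satisfy (\ref{alg}). If all its points are twisted, it is the thread of the curve $t=0$ through $x_0$. Otherwise its points are untwisted from some stage on, and each later step that affects it is a single blow-up. Let $s,t$ be parameters at a sufficiently late point $x_m$. The subsequent points have parameters $s,t_n$, where $t_0=t$ and $t_n=t_{n-1}/s-c_n$ with $c_n$ in the local ring of $x_m$. In the completion of this ring put
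\[
z=t-\sum_{n\geq1}c_ns^n.
\]
The quotient by $z$ is a discrete valuation ring with uniformizer $s$, and it is finite and flat over the integers of $k$. It defines a closed point of $C$ with the given thread.

It remains to see that (\ref{alg}) passes from $(x_m)$ to $(x_m')$; the other direction is symmetric. Simple points correspond to simple points. Consider only those $m$ for which $\kappa(x_m)$ has its final order $q$. When $x_m$ is blown up, $x_{m+1}$ is a rational point of a new line. If $\kappa(x'_m)$ grows at this step, its order becomes at least $\Lambda(q)$, by Lemma \ref{lines} i). After that it never grows again, by Lemma \ref{lines} ii).
\end{proof}

\begin{prop}\label{suff}
If $k$ and $k'$ have the same level and $\D(\X)\cong\D(\X')$, then $K\sim K'$.
\end{prop}
\begin{proof}
Construct the $\X_m$ and $\X'_m$ as above, starting from Lemma \ref{start}. Each of the finitely many twisted points of $\X_0$ gives one closed point of $C$ whose thread is twisted throughout. These threads contain every twisted point of every $\X_m$.

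Let $H$ be a finite set containing these closed points, and let $H'$ be its image under Lemma \ref{thread}. For large $m$ both sets are transversal, the crossings correspond, and all twisted points are crossings. Therefore $\theta$ maps $A(\X_m,H)$ isomorphically onto $A(\X'_m,H')$. By Proposition \ref{patch} we get an isomorphism
\[
G_H/N\to G'_{H'}/N'.
\]
Extending a matching does not change $\theta$ on the old components. So this isomorphism is independent of $m$, and it is compatible with enlarging $H$. In the limit we obtain an isomorphism $G/N\to G'/N'$ that sends $-1$ to $-1$.

The groups $N$ and $N'$ have the same order, since the dual graphs are isomorphic. Also, $-1$ is trivial in $G$ exactly when it is trivial in $G'$. All these groups are vector spaces over $\F_2$. Hence our map lifts to an isomorphism $\alpha:G\to G'$ with $\alpha(-1)=-1$.

Given $f,g\in G$, take $H$ so large that $f,g\in G_H$, and then take $m$ large. The classes of $\alpha f$ and $\alpha g$ at the flags of $\X'_m$ are the images under $\theta$ of those of $f$ and $g$. By Proposition \ref{quat} and the remark before it, $\alpha$ is a Harrison map.
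\end{proof}

\subsection*{Recovering the diagram}
Now let $\alpha:G\to G'$ be any Harrison map.

\begin{prop}\label{flags}
There are bijections $v\mapsto v'$ of divisorial valuations and $(v,x)\mapsto(v',x')$ of flags such that $\alpha$ induces isomorphisms $G_v\to G_{v'}$ and $G_\varphi\to G_{\varphi'}$, preserving the parity of $v$ and the class $u_\varphi$. In particular, $\alpha$ induces a full similarity from $X_v$ to $X_{v'}$.
\end{prop}
\begin{proof}
The statement about $v$ is due to G\l adki and Marshall. By \cite[Thm.~5.3]{GM1}, restated as \cite[Thm.~2.1]{GM2}, there is a valuation $v'$ of $K'$ such that $\alpha$ carries the classes of the units and of the principal units of $v$ onto those of $v'$. The value group of $v'$ is then not 2-divisible, and its residue field has infinitely many square classes. In the list of all valuations of $K'$ in \cite[Thm.~3.4]{GM2}, only the divisorial ones have both properties. Weak approximation shows that $v'$ is unique. The same argument for $\alpha^{-1}$ shows that $v\mapsto v'$ is bijective.

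Let $\varphi=(v,x)$. Take a model on which $v$ is a component, defined at $x$ by $s$, and let $w_n$ be the valuation of $E(2n,1)$. A nonzero element of the local ring at $x$ has the form $s^a(et^b+sz)$ with $e$ a unit. Its value under $w_n$ is $2na+b$ once $2n>b$. So each element of $\m_\varphi$ has positive value under $w_n$ for large $n$. Modulo squares, any $f\in K^*$ is the product of an element of $M_x$ and an element of $1+\m_\varphi$. Also, $M_x$ injects into $G_{w_n}$ by (\ref{mono}). Hence, for fixed $f$ and all large $n$,
\begin{equation}\label{lim}
f\text{ is trivial in }G_\varphi\quad\text{if and only if}\quad f\text{ is trivial in }G_{w_n}.
\end{equation}
Moreover $w_n(f)$ is eventually constant modulo 2. Its limit is the character $\lambda$ of $G_\varphi$ with $\lambda(t)=1$ and $\lambda(s)=\lambda(u)=0$.

Fix a nonprincipal ultrafilter on the positive integers. Let $\Oc'$ be the set of $f\in K'$ with $w_n'(f)\geq0$ for almost all $n$. This is a valuation ring, and its maximal ideal contains a uniformizer of $k'$. The character $\lambda'=\lambda\circ\alpha^{-1}$ is the limit of the $w_n'$ modulo 2, so it kills the units of $\Oc'$. It also kills the principal units of $v'$, and it is neither zero nor the parity of $v'$.

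If $\Oc'$ and the ring of $v'$ were independent, these two groups of units would generate $K'^*$, by the approximation theorem. Since $v'$ has rank one, it follows that $\Oc'$ is contained in the ring of $v'$. The inclusion is proper, for otherwise $\lambda'$ would factor through $v'$. Thus $\Oc'=\Oc_{\varphi'}$ for a flag $\varphi'=(v',x')$.

An element of $1+\m_{\varphi'}$ is trivial in $G_{w'_n}$ for almost all $n$. By (\ref{lim}), $\alpha^{-1}$ therefore maps the kernel of $G'\to G_{\varphi'}$ into the kernel of $G\to G_\varphi$.Both kernels have index eight, so $\alpha$ induces an isomorphism $G_\varphi\to G_{\varphi'}$. It sends $u_\varphi$ to $u_{\varphi'}$, because these generate the common kernels of $v,\lambda$ and of $v',\lambda'$. Distinct flags at $v$ have distinct kernels in $G$, by weak approximation. By symmetry, then, $\varphi\mapsto\varphi'$ is bijective.
\end{proof}

We must still show that the edges of the dual graphs are preserved. Let $x$ be a crossing of $(\X,H)$. Its \emph{segment} is the set consisting of the flags $(v_i,x)$, for the components $X_i$ through $x$, and the flags $(E,0)$ and $(E,\infty)$, for all the exceptional curves $E=E(a,b)$ above $x$. Call the segment an \emph{edge} if $x$ is a node, and a \emph{ray} otherwise. We picture the segments as the edges of the dual graph, together with one half-line for each point of $H$.

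Blowing up $x$ divides an edge into two edges, and a ray into an edge and a ray. Other blow-ups do not affect the segment of $x$. Hence any finitely many segments are unions of segments of a single pair $(\X,H)$. The segments of a single pair are disjoint. It follows that the collection $\mathcal B$ of all finite unions of segments is closed under finite unions and intersections.

\begin{lemma}\label{seg}
The bijection of flags maps $\mathcal B$ onto $\mathcal B'$. It maps an edge with ends $v$ and $w$ onto a path of edges, in the dual graph of some model, with ends $v'$ and $w'$.
\end{lemma}
\begin{proof}
For $f,g\in G$ let $R(f,g)$ be the set of flags $\varphi$ such that $f$ and $g$ are independent in $G_\varphi/\langle u_\varphi\rangle$. By Proposition \ref{flags}, its image is $R(\alpha f,\alpha g)$.

Consider the flags centered at a closed point $x$ of a model. If $f$ and $g$ have images in $M_x^0$, then none of these flags is in $R(f,g)$. Suppose that $x$ is a crossing and that $f$ and $g$ have images in $M_x$. By (\ref{mono}), the segment of $x$ lies in $R(f,g)$ if $f$ and $g$ are independent in $M_x/\langle u\rangle$, and it is disjoint from $R(f,g)$ otherwise. Any other flag centered at $x$ is centered at a point $y\neq0,\infty$ of some $E(a,b)$. There $M_x$ maps into $M_y^0$, so the flag is not in $R(f,g)$. Thus for $f,g\in G_H$ the set $R(f,g)$ is a union of segments of $(\X,H)$. In particular $R(f,g)\in\mathcal B$.

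Conversely, consider a pair $(\X,H)$. After blowing up all nodes once, we may assume that two components meet at most once. Let $\sigma$ be one of the segments. The semilocal ring of $\X$ at the crossings is factorial. Let $f$ and $g$ be equations, in this ring, of the two curves whose crossing defines $\sigma$. Then $R(f,g)$ contains $\sigma$ and is disjoint from the other segments of $(\X,H)$.

Pass to a larger pair $(\X_1,H_1)$ with $f,g\in G_{H_1}$, again with components meeting at most once. For each segment $\sigma_1\subset\sigma$ of this pair, choose $f_1$ and $g_1$ in the same way. Then
\[
\sigma_1=R(f,g)\cap R(f_1,g_1).
\]
So the sets $R(f,g)$ generate $\mathcal B$ under unions and intersections. This proves the first statement.

Let $e$ be an edge with ends $v$ and $w$. It has one flag at each end, and it has zero or two flags at every other divisorial valuation. Moreover, it cannot be divided into two nonempty members of $\mathcal B$ that have no valuation in common. Its image is a finite union of edges and rays with the same properties, and hence is a path from $v'$ to $w'$.
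\end{proof}

\begin{prop}\label{nec}
If $K\sim K'$ and $\X$ is a model of $K$, then $K'$ has a model $\X'$ whose diagram can be contracted to one isomorphic to $\D(\X)$.
\end{prop}
\begin{proof}
After one blow-up we may assume that the dual graph $\Gamma$ of $\X$ has an edge. By Lemma \ref{seg}, there is a model $\X'$ whose dual graph $\Gamma'$ contains the images of the vertices and edges of $\Gamma$. By the same lemma for $\alpha^{-1}$, there is an iterated blow-up of $\X$ whose dual graph $\Gamma''$ contains the inverse images of the vertices and edges of $\Gamma'$. Up to subdivision, we then have
\[
\Gamma\subset\Gamma'\subset\Gamma''.
\]

Induction on the number of blow-ups gives the following description of $\Gamma''$. It is a subdivision of $\Gamma$ with trees attached, each at one vertex. Every new vertex is a projective line. For a new vertex on $\Gamma$, the two flags along $\Gamma$ are rational points of this line. For a vertex off $\Gamma$, the flag that points toward $\Gamma$ is rational.

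Since $\Gamma'$ is connected, it too is a subdivision of $\Gamma$ with trees attached. By Proposition \ref{flags} and Lemma \ref{con}, each of its vertices off $\Gamma$ becomes contractible once the vertices beyond it have been removed. So the trees can be removed from $\D(\X')$, leaf by leaf. For the same reason, the vertices that subdivide the edges of $\Gamma$ can then be removed. The diagram that remains is isomorphic to $\D(\X)$, by Proposition \ref{flags}.
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}
Any two models of $K$ have a common iterated blow-up, whose diagram contracts to both of theirs. By Lemma \ref{red} i), the isomorphism class of $\D(K)$ is well-defined.

Suppose that $K\sim K'$. Then $\D(K)\cong\D(K')$ by Proposition \ref{nec}. Also, $-1$ is a square in $K$ if and only if it is a square in $K'$. The ground fields are algebraically closed in the function fields, so they have the same level.

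Conversely, suppose that the levels agree and that $\D(K)\cong\D(K')$. By Lemma \ref{red} ii) and (\ref{real}), there are models of $K$ and $K'$ with isomorphic diagrams. Now apply Proposition \ref{suff}.
\qed

\subsection*{Proof of Theorem \ref{t1}}
The diagram of a smooth model consists of one vertex, labeled by the special fiber $X$. Its isomorphism class is determined by the order of $V_\emptyset$ and by whether $-1$ is trivial in $V_\emptyset$. The latter depends only on the level of $k$. Since the residue characteristic is odd,
\[
|V_\emptyset|=2\,|\Pic^0(X)[2]|=2\,|J(k)[2]|.
\]
The result follows from Theorem \ref{t2}.
\qed

\subsection*{Proof of Theorem \ref{t3}}
There are only countably many diagrams, and the example after Theorem \ref{t1} gives infinitely many classes over $k$. This proves the first statement.

Let $k\sim k'$, with residue fields $\F_q$ and $\F_{q'}$, so that $q\equiv q'\pmod4$. Let $\X$ be a model of a function field over $k$. Its special fiber is geometrically connected. Let $n_i$ be the degree over $\F_q$ of the constant field of $X_i$, and let $d_x$ be the degree over $\F_q$ of a node $x$.

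For each $i$ choose a geometrically connected curve $X_i'$ over the field with $q'^{\,n_i}$ elements whose group $V_\emptyset$ has the same order as that of $X_i$. A curve $y^2=D(t)$ will do, where $D$ is square-free of odd degree and has the right number of prime factors. Choose an isomorphism between the two groups $V_\emptyset$ with $\eps\mapsto\eps'$. It sends $-1$ to $-1$.

Now treat the nodes $x\in X_i\cap X_j$ one at a time. By Lemma \ref{ext}, if $r$ is odd and sufficiently large, the similarities at $i$ and $j$ both extend so as to send $x$ to a point of degree $rd_x$ over $\F_{q'}$. Glue these two points transversally.

To specify the gluing, index the geometric components of $X_i$ and of $X_i'$ by $\Z/n_i$, and the geometric points of $x$ by $\Z/d_x$, with Frobenius acting as $+1$. Index the geometric points of each of the two new points by $\Z/rd_x$, in such a way that the map to the set of components is induced by the corresponding map for $x$. Identify points with the same index.

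We obtain a projective nodal curve $X'$ over $\F_{q'}$. Its geometric dual graph is that of $X$ with the edges repeated, so it is geometrically connected. Every proper geometrically connected semistable curve over $\F_{q'}$ is the special fiber of a regular proper flat curve over the integers of $k'$ with smooth generic fiber \cite[Thm.~B.2]{Con}. This gives a model over $k'$ whose diagram is isomorphic to $\D(\X)$. Proposition \ref{suff} completes the proof.
\qed

\end{document}
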